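# A graded form of Vogan's theorem on tempiric representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradd, Higson and Yuncken proved that the Connes–Kasparov isomorphism is equivalent to the invertibility of the matrix of $K$-multiplicities of tempiric representations. We show that invertibility implies Vogan's full minimal $K$-type theorem, together with a graded refinement. We present the associated graded module of every tempiric representation by generators and relations, and invert the graded multiplicity matrix in closed form. This matrix is the triangular factor of the Molien matrix of $K$ acting on $\mathfrak p$. It also counts the layers of a canonical filtration of projective $(\mathfrak g,K)$-modules.

## 1. Introduction

As in [BHY], $G$ is a real reductive group in the sense of [V81]. In particular, it is linear, lies in Harish-Chandra's class, and has abelian Cartan subgroups. Let $K$ be a maximal compact subgroup and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition, with involution $\theta$. Lie algebras are complexified unless they carry a subscript $0$. We identify spaces with their duals using an invariant form that is positive definite on $i\mathfrak k_0\oplus\mathfrak p_0$.

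A representation is *tempiric* if it is irreducible, tempered, and has real infinitesimal character. Consider
$$\operatorname{mult}:R(K)\to R_{\rm tempiric}(G),\qquad \kappa\mapsto\sum_\pi[\pi:\kappa]\,\pi .$$

### Previous results

Vogan [V81, V07] proved that each tempiric representation has a unique $K$-type of minimal norm $\|\tau\|=|\mu+2\rho_K|$, where $\mu$ is a highest weight of $\tau$. This $K$-type has multiplicity one, and the resulting map to $\widehat K$ is bijective. The paper [V07] gives an algorithm for inverting the multiplicity matrix.

Bradd, Higson and Yuncken [BHY] proved that the Connes–Kasparov isomorphism for all $G$ is equivalent to the bijectivity of $\operatorname{mult}$ for all $G$. They recover Vogan's theorem only under the additional assumption that no $K$-type is minimal in two tempiric representations.

Later work compares the algebras of $G$ and of the motion group $K\ltimes\mathfrak p_0$ layer by layer, at the level of spectra. See [CHR, AC] for $C^*$-algebras and [GE] for Hecke algebras.

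Graded results of the kind below are known for the spherical tempiric representation [KR]. For complex groups they belong to the theory of Hall–Littlewood polynomials and $q$-analogues of weight multiplicities [Gu, Br1, Be]. Davis and Vilonen [DV] proved that the Hodge filtration of a tempered Hodge module is generated by its lowest piece.

### New results

For $x\in i\mathfrak k_0$, let $\phi(x)$ be half the sum of the positive eigenvalues of $x$ on $\mathfrak p$, minus the same quantity for $\mathfrak k$. For $\tau\in\widehat K$ put
$$F_\tau(x)=(\text{largest eigenvalue of $x$ on }\tau)-\phi(x)-\tfrac12|x|^2 .$$
Define the *height* $h(\tau)\ge0$ by $\max F_\tau=\frac12h(\tau)^2$. Call $\lambda$ *optimal* for $\tau$ if the maximum is attained at $\lambda$. By Lemma 1, the optimal elements form one $K$-orbit. They are Vogan's parameters $\lambda(\mu)$; compare [SV].

Given $\lambda\in i\mathfrak k_0$, let $K_\lambda$ be its centralizer in $K$. Write $\mathfrak p=\mathfrak p^-\oplus\mathfrak p_\lambda\oplus\mathfrak p^+$ according to the sign of the eigenvalues of $\lambda$, and likewise for $\mathfrak k$ and $\mathfrak g$. Put $Q=(K_\lambda)_{\mathbb C}\exp\mathfrak k^-$. For a rational $Q$-module $E$, let $H^j(E)$ be the cohomology of the associated bundle on $K_{\mathbb C}/Q$. We regard $K_\lambda$-modules as $Q$-modules on which $\mathfrak k^-$ acts by zero.

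If $\lambda$ is optimal for $\tau$, let $\tau^\lambda$ be its top eigenspace in $\tau$, and set
$$p_\tau(q)=\sum_{n,j}(-1)^{n+j}q^n\,\big[H^j(\Lambda^n\mathfrak p^-\otimes\tau^\lambda)\big]\in R(K)[q].$$
This is computed by Weyl's character formula.

**Theorem A.** *Suppose $\operatorname{mult}$ is bijective for $G$ and its Levi subgroups. Then, for each $\tau\in\widehat K$, the element $\operatorname{mult}(p_\tau(1))$ is a single tempiric representation $\pi_\tau$. The map $\tau\mapsto\pi_\tau$ is a bijection. Moreover $\tau$ is the unique minimal $K$-type of $\pi_\tau$, and it has multiplicity one.*

Thus the additional assumption in [BHY] can be dropped: the Connes–Kasparov isomorphism is equivalent to Vogan's theorem itself. The derivation uses the classical facts listed in §2, none of which relies on Vogan's theorem. Since the Connes–Kasparov isomorphism holds [La, CEN], the hypothesis of Theorem A is always satisfied, and the following theorems are unconditional.

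Put $P(\tau)=S(\mathfrak p)\otimes\tau$. Let $\bar\Delta(\tau)$ be its quotient by the $S(\mathfrak p)$-submodule generated by all $K$-types of height $\le h(\tau)$ in positive degrees. Filter the Harish-Chandra module of $\pi_\tau$ by $U_n(\mathfrak g)\cdot\tau$. Define matrices indexed by $\widehat K$:
$$\mathbf m_{\kappa\tau}=\sum_nq^n[\operatorname{gr}_n\pi_\tau:\kappa],\qquad 
\Omega_{\kappa\tau}=\sum_nq^n[S^n\mathfrak p\otimes\tau:\kappa]=\int_K\frac{\overline{\chi_\kappa(k)}\,\chi_\tau(k)}{\det(1-qk|_{\mathfrak p})}\,dk .$$

**Theorem B.**

1. *There is an isomorphism $\operatorname{gr}\pi_\tau\cong\bar\Delta(\tau)$ of graded $K$-equivariant $S(\mathfrak p)$-modules.*
2. *The graded multiplicity map $\kappa\mapsto\sum_\tau\mathbf m_{\kappa\tau}\pi_\tau$ has inverse $\pi_\tau\mapsto p_\tau(q)$.*
3. *There is a factorization*
$$\Omega=\mathbf m\,D\,\mathbf m^{T}.$$
*With $\widehat K$ ordered by height, $\mathbf m$ is block lower triangular with identity diagonal blocks, and $D$ is block diagonal. These conditions determine $\mathbf m$ and $D$. The nonzero entries of $D$ are the Molien series (7.1) of finite groups.*

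So all $K$-multiplicities of all tempiric representations result from a Gram–Schmidt process that involves only $K$ and $\mathfrak p$. This is an analogue for real groups of the Lusztig–Shoji algorithm.

For example, let $G=SL(3,\mathbb R)$ and $\dim\tau_n=2n+1$. Then $p_{\tau_0}=\tau_0$, $p_{\tau_1}=\tau_1$, and
$$p_{\tau_2}=\tau_2-q\tau_1-(q+q^2)\tau_0,\qquad p_{\tau_n}=\tau_n-q\tau_{n-1}-q\tau_{n-2}+q^2\tau_{n-3}\quad(n\ge3).$$
For complex $G$, the $p_\tau$ are the Hall–Littlewood polynomials.

Next we lift $\operatorname{mult}$ from Grothendieck groups to modules. Put $\tilde P(\kappa)=U(\mathfrak g)\otimes_{U(\mathfrak k)}\kappa$, so that $\operatorname{gr}\tilde P(\kappa)=P(\kappa)$. For a module $X$, let $X_{\le r}$ and $X_{<r}$ be the submodules generated by the $K$-types of height $\le r$ and $<r$. Put
$$\Delta(\tau)=P(\tau)/P(\tau)_{<h(\tau)},\qquad \tilde\Delta(\tau)=\tilde P(\tau)/\tilde P(\tau)_{<h(\tau)} .$$

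**Theorem C.** *For all $\kappa$ and $r$ we have $\operatorname{gr}(\tilde P(\kappa)_{\le r})=P(\kappa)_{\le r}$, and*
$$\tilde P(\kappa)_{\le r}/\tilde P(\kappa)_{<r}\cong\bigoplus_{h(\tau)=r}\tilde\Delta(\tau)^{\oplus[\pi_\tau:\kappa]} .$$
*The same decomposition holds for $P(\kappa)$ and $\Delta(\tau)$, with graded multiplicities $\mathbf m_{\kappa\tau}$.*

In §9 we apply this to a question of Gaudillot-Estrada [GE]. To my knowledge, the implication in Theorem A is new, as are Theorems B and C for general $G$.

**Sources of ideas.** Estimates like those of Lemma 2 occur in [V81], and in the semiorthogonal decompositions of [ŠV, BPT]. Lemma 5 uses Vogan's method of $\mathfrak u$-cohomology. Lemma 6 is a restriction theorem of the type proved by Broer and Oda [Br2, Od]. The homological view of the Lusztig–Shoji algorithm follows Kato [Ka].

## 2. Quoted results

Let $MAN$ be a parabolic subgroup with $MA$ stable under $\theta$, and put $K_M=K\cap M$. Let $\sigma$ be a discrete series representation of $M$, with Harish-Chandra parameter $\lambda\in i\mathfrak k_{M,0}$. This element is regular in $\mathfrak m$, so it determines a compact Cartan subalgebra of $\mathfrak m$ and a positive system. Put $I_\sigma=\operatorname{Ind}_{MAN}^G(\sigma\otimes1\otimes1)$.

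**(F1)** [BHY, §2.2; Kn]. The tempiric representations are the constituents of the $I_\sigma$. The class of $I_\sigma$ depends only on the $K$-conjugacy class of $(M,\sigma)$. Its infinitesimal character is $\lambda$.

**(F2)** (Schmid, Hecht–Schmid; see [Kn, Thm. 9.20 and §XII.8].) The representation $\sigma$ has a $K_M$-type $\tau_\sigma$ of multiplicity one, with a highest weight $\lambda+\rho_{\mathfrak m}-2\rho_{K_M}$. This $K_M$-type determines $\sigma$. Every other $K_M$-type of $\sigma$ has a highest weight obtained from this one by adding a nonempty sum of positive roots.

**(F3)** (Harish-Chandra, Knapp–Stein [KS, §13].) Let $W_\sigma$ be the stabilizer of $\sigma$ in $N_K(\mathfrak a)/K_M$. Let $W'_\sigma\subset W_\sigma$ be the normal subgroup generated by the reflections $s$ whose Plancherel factor vanishes at $0$. Then
$$\dim\operatorname{End}_G(I_\sigma)=|W_\sigma/W'_\sigma|.$$
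Applied to $G_s=Z_G(\mathfrak a^s)$, for such a reflection $s$, this says that $\sigma$ induces irreducibly to $G_s$.

**(F4)** (Casselman–Osborne [CO].) Let $\mathfrak l\oplus\mathfrak u$ be a parabolic subalgebra, let $x$ be central in $\mathfrak l$, and let $X$ have infinitesimal character $\chi$. Every eigenvalue of $x$ on $H^*(\mathfrak u,X)$ has the form $\langle\chi',x\rangle-\frac12\operatorname{tr}(x|_{\mathfrak u})$, with $\chi'$ conjugate to $\chi$.

**(F5)** (Kostant–Rallis [KR].) Let $\mathfrak a_0\subset\mathfrak p_0$ be maximal abelian, with Weyl group $W$. Then $S(\mathfrak p)$ is free over the polynomial ring $S(\mathfrak p)^K\cong S(\mathfrak a)^W$. The closed $K_{\mathbb C}$-orbits in $\mathfrak p$ are those that meet $\mathfrak a$.

## 3. Heights

Choose a maximal torus $T\subset K$ and positive roots for $K$. Let
$$\Sigma=\sum_\alpha\,[0,\alpha/2]\subset i\mathfrak t_0$$
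be the Minkowski sum over the weights of $T$ on $\mathfrak g$, counted with multiplicity. For $\lambda\in i\mathfrak t_0$, the face of $\Sigma$ on which $\langle\lambda,\cdot\rangle$ is maximal is
$$\Phi_\lambda=\tfrac12\sum_{\langle\alpha,\lambda\rangle>0}\alpha+\sum_{\langle\alpha,\lambda\rangle=0}[0,\alpha/2].$$
A generic element of $i\mathfrak t_0$ is regular in $\mathfrak g$. So each vertex of $\Sigma$ is the half-sum of a $\theta$-stable positive system for $\mathfrak g$. In particular, **all vertices of $\Sigma$ have the same length**.

**Lemma 1.** *If $\mu$ is a highest weight of $\tau$, then $h(\tau)=\operatorname{dist}(\mu+2\rho_K,\Sigma)$. The optimal elements for $\tau$ form one $K$-orbit and have length $h(\tau)$.*

*If $\mu+2\rho_K\in\lambda+\Phi_\lambda$, then $\lambda$ is optimal. Conversely, if $\lambda$ is optimal and dominant, then every highest weight $\mu$ of $\tau^\lambda$ satisfies this relation.*

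*Proof.* Put $\xi=\mu+2\rho_K$. Let $y\in\Sigma$ be the point nearest to $\xi$, and let $\lambda=\xi-y$. This decomposition of $\xi$ is characterized by the condition $y\in\Phi_\lambda$. We have
$$g(x):=\langle\xi,x\rangle-\max_\Sigma\langle\cdot,x\rangle-\tfrac12|x|^2\le\langle\lambda,x\rangle-\tfrac12|x|^2\le\tfrac12|\lambda|^2,$$
with equality throughout exactly when $x=\lambda$. Replacing $x$ by its dominant conjugate does not decrease $g$, so $\lambda$ is dominant.

On the dominant chamber, $g$ equals $F_{\tau_0}$, where $\tau_0$ is the representation of the identity component $K^0$ with highest weight $\mu$. The function $F_\tau$ is the maximum of the $K$-translates of $F_{\tau_0}$. This proves all but the last assertion.

For the last assertion, a highest weight vector of $\tau^\lambda$ generates a $K^0$-constituent $\tau_0$ with $F_{\tau_0}(\lambda)=F_\tau(\lambda)$. So $\lambda$ maximizes the corresponding function $g$. ∎

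In particular, only finitely many $K$-types lie below any given height.

Fix $\lambda$ and put $c=|\lambda|^2+\phi(\lambda)$. Evaluating $F_\kappa$ at $\lambda$ gives the following.

**(3.1)** *If $\lambda$ has an eigenvalue $\ge c$ on $\kappa$, then $h(\kappa)\ge|\lambda|$, with equality only if $\lambda$ is optimal for $\kappa$. If $\lambda$ is optimal for $\kappa$, its largest eigenvalue on $\kappa$ is $c$.*

Let $MAN$ be any parabolic subgroup with $MA$ stable under $\theta$ and $\lambda\in i\mathfrak k_{M,0}$. As $K_M$-modules,
$$\mathfrak k/\mathfrak k_M\cong\mathfrak n\cong\mathfrak p/(\mathfrak p_M\oplus\mathfrak a).$$
So the functions $\phi$ for $G$, $MA$ and $M$ agree on $i\mathfrak k_{M,0}$. Together with (3.1), this gives:

**(3.2)** *If $\lambda$ is optimal for $\tau$, every constituent $\kappa$ of $\tau|_{K_M}$ has height $\le|\lambda|$. Moreover $\tau^\lambda=\bigoplus\kappa^\lambda$, summed over the constituents for which $\lambda$ is optimal.*

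We use two forms of Bott's theorem. First, for any rational $Q$-module $E$,
$$\operatorname{Hom}_K(\kappa,H^j(E))=H^j\big(\operatorname{Hom}_{K_\lambda}(\Lambda^\bullet\mathfrak k^-\otimes\kappa,E)\big).\tag{3.3}$$
Second, take $\lambda$ dominant and let $E$ be a $K_\lambda$-module. Any $K$-type of $H^j(E)$ has a highest weight $\mu'$ with
$$\mu'+\rho_K=w(\eta+\rho_K),\tag{3.4}$$
where $\eta$ is a highest weight of $E$, and $w$ is an element of length $j$ in the Weyl group of $K^0$. This remains true for disconnected $K$. Indeed, $H^j(E)$ is induced from $K^\sharp=K_\lambda K^0$, and $K^\sharp_{\mathbb C}/Q$ is connected.

**Lemma 2.**

*(a) If $\lambda$ is optimal for $\tau$, then $H^0(\tau^\lambda)=\tau$ and $H^j(\tau^\lambda)=0$ for $j>0$. The $K_\lambda$-modules $\tau^\lambda$ are irreducible and pairwise inequivalent.*

*(b) Let $\lambda$ act on the $K_\lambda$-module $E$ by a scalar $c'\ge c$, and let $h(\kappa)\le|\lambda|$. Then $\operatorname{Hom}_K(\kappa,H^j(E))=0$ unless $j=0$, $c'=c$, and $\lambda$ is optimal for $\kappa$. In that case it equals $\operatorname{Hom}_{K_\lambda}(\kappa^\lambda,E)$.*

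*(c) If $\lambda$ is optimal for $\tau$ and $n\ge1$, every $K$-type $\kappa$ of $H^*(\Lambda^n\mathfrak p^-\otimes\tau^\lambda)$ satisfies $h(\kappa)<h(\tau)$ and $\|\kappa\|<\|\tau\|$.*

*Proof.* Take $\lambda$ dominant.

(b) If $\kappa$ occurs, then (3.4) gives $\langle\mu',\lambda\rangle\ge\langle\eta,\lambda\rangle=c'\ge c$. By (3.1), $\lambda$ is optimal for $\kappa$ and both inequalities are equalities. Thus
$$\langle\mu'+\rho_K,w\lambda\rangle=\langle\mu'+\rho_K,\lambda\rangle,$$
which forces $w\lambda=\lambda$. Both $\eta+\rho_K$ and $\mu'+\rho_K$ are strictly dominant for $\mathfrak k_\lambda$, so $w=1$ and $j=0$. The formula follows from (3.3).

(a) Sort the $K^0$-constituents of $\tau$ by their optimal $K^0$-orbits. This shows that $\tau=\operatorname{Ind}_{K^\sharp}^K\tau^\sharp$, where $\tau^\sharp$ is the sum of the constituents for which $\lambda$ is optimal. Also $\tau^\lambda=(\tau^\sharp)^{\mathfrak k^+}$. The Borel–Weil–Bott theorem gives the first sentence. Part (b) then gives $\operatorname{Hom}_{K_\lambda}(\kappa^\lambda,\tau^\lambda)=\operatorname{Hom}_K(\kappa,\tau)$, which proves the second.

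(c) Filter the $Q$-module by the eigenvalues of $\lambda$, and apply (3.4). Here $\eta$ is a highest weight $\mu$ of $\tau^\lambda$ minus a sum of $n$ weights of $\mathfrak p^+$.

The difference $\rho_K-w^{-1}\rho_K$ is the sum of the positive roots that pair negatively with $\eta+\rho_K$. These are weights of $\mathfrak k^+$, because $\eta$ is dominant for $\mathfrak k_\lambda$. Write $\mu+2\rho_K=\lambda+y$ with $y\in\Phi_\lambda$. Then
$$w^{-1}(\mu'+2\rho_K)=\lambda+y-d,$$
where $d$ is the sum of a nonempty sub-multiset of the weights of $\mathfrak g^+$. In particular $\langle\lambda,d\rangle>0$.

Subtracting $d$ from a point of $\Phi_\lambda$ replaces some terms $\alpha/2$ by $-\alpha/2$. Hence $\Phi_\lambda-d\subset\Sigma$, and so $h(\kappa)\le|\lambda|$. Equality would make $y-d$ the point of $\Sigma$ nearest to $\lambda+y-d$. It would then lie in $\Phi_\lambda$, contradicting $\langle\lambda,d\rangle>0$.

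Finally, the function $y'\mapsto|y'-d|^2-|y'|^2$ is affine. It is $\le0$ at the vertices of $\Phi_\lambda$, since these have maximal length in $\Sigma$. So it is $\le0$ at $y$, and
$$\|\kappa\|^2-\|\tau\|^2=|y-d|^2-|y|^2-2\langle\lambda,d\rangle<0.\qquad∎$$

By (a) and (c):

**(3.5)** *The element $p_\tau(q)-\tau$ involves only $K$-types of strictly smaller height and strictly smaller norm than $\tau$.*

## 4. A resolution of $\Delta(\tau)$

Let $\lambda$ be optimal for $\tau$, and put $\mathcal E_\tau=S(\mathfrak p/\mathfrak p^-)\otimes\tau^\lambda$. Write $\langle n\rangle$ for the shift that raises degrees by $n$, and $\operatorname{ch}$ for the graded $K$-character.

**Proposition 3.** *We have $H^0(\mathcal E_\tau)=\Delta(\tau)$, and $H^j(\mathcal E_\tau)=0$ for $j>0$. The minimal free resolution of $\Delta(\tau)$ has terms*
$$\mathcal F_i=\bigoplus_nP\big(H^{n-i}(\Lambda^n\mathfrak p^-\otimes\tau^\lambda)\big)\langle n\rangle,\qquad \mathcal F_0=P(\tau).$$
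*In particular, $\operatorname{ch}\Delta(\tau)=\operatorname{ch}S(\mathfrak p)\cdot p_\tau(q)$.*

*If $h(\kappa)=h(\tau)$, then $\operatorname{Hom}_K(\kappa,\Delta(\tau))$ equals $\operatorname{Hom}_{K_\lambda}(\kappa^\lambda,S(\mathfrak p_\lambda)\otimes\tau^\lambda)$ when $\lambda$ is optimal for $\kappa$, and is zero otherwise.*

*Proof.* The eigenvalues of $\lambda$ on $\mathcal E_\tau$ are $\ge c$. The $c$-eigenspace is the $Q$-submodule $S(\mathfrak p_\lambda)\otimes\tau^\lambda$. Filter each graded piece by eigenvalues and apply Lemma 2(b). It follows that $H^*(\mathcal E_\tau)$ has no $K$-type of height $<h(\tau)$. It also follows that the last assertion holds with $H^0(\mathcal E_\tau)$ in place of $\Delta(\tau)$.

Now push forward the Koszul resolution $S(\mathfrak p)\otimes\Lambda^\bullet\mathfrak p^-\otimes\tau^\lambda$ of $\mathcal E_\tau$. By the Kempf–Weyman theorem [We, Thms. 5.1.2 and 5.4.1], we get a bounded equivariant complex with the displayed terms $\mathcal F_i$, $i\in\mathbb Z$. It satisfies $d\mathcal F_i\subset\mathfrak p\mathcal F_{i-1}$ and $H_i(\mathcal F)=H^{-i}(\mathcal E_\tau)$.

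Let $i$ be the least index with $\mathcal F_i\ne0$. Then $H_i(\mathcal F)$ surjects onto $\mathcal F_i/\mathfrak p\mathcal F_i$. By Lemma 2(c) and the first paragraph, $\mathcal F_i$ has no summand with $n\ge1$. By Lemma 2(a), $i=0$ and $\mathcal F_0=P(\tau)$.

Thus the higher cohomology vanishes, and $\mathcal F$ resolves $H^0(\mathcal E_\tau)$. The image of $\mathcal F_1$ in $P(\tau)$ is generated by $K$-types of height $<h(\tau)$, and the cokernel has no such $K$-types. So the cokernel is $\Delta(\tau)$. ∎

## 5. Packets

Let $(M,\sigma)$ and $\lambda$ be as in §2. For the group $M$, the face $\Phi_\lambda$ is the point $\rho_{\mathfrak m}$. So $\lambda$ is optimal for $\tau_\sigma$, by (F2) and Lemma 1.

The group $C=K_\lambda\cap M$ centralizes $\lambda$ and $\mathfrak a$, hence a regular semisimple element of $\mathfrak g$. It therefore lies in a Cartan subgroup and is abelian. Thus $\delta=\tau_\sigma^\lambda$ is a character of $C$. By Lemma 2(a) and (F2), the triple $(\lambda,\mathfrak a,\delta)$ determines $(M,\sigma)$.

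If $\lambda$ is optimal for $\tau$, let $V_\tau$ be the $\delta$-eigenspace of $C$ in $\tau^\lambda$. Define the *packet* $\mathcal K_\sigma$ to be the set of such $\tau$ with $V_\tau\neq0$.

**Lemma 4.** *Every $K$-type of $I_\sigma$ has height $\ge|\lambda|$. Those of height $|\lambda|$ form $\mathcal K_\sigma$, and for them $\operatorname{Hom}_K(\tau,I_\sigma)=V_\tau^*$.*

*Proof.* We have $\operatorname{Hom}_K(\tau,I_\sigma)=\operatorname{Hom}_{K_M}(\tau,\sigma)$. By (F2), $\lambda$ has the eigenvalue $c$ on $\tau_\sigma$, and an eigenvalue $>c$ on every other $K_M$-type of $\sigma$. By (3.1), a $K$-type $\tau$ of $I_\sigma$ has height $\ge|\lambda|$, with equality only if $\lambda$ is optimal for $\tau$.

If $\lambda$ is optimal for $\tau$, only $\tau_\sigma$ can contribute. Then (3.2) and Lemma 2(a),(b), applied to $M$, give $\operatorname{Hom}_{K_M}(\tau,\tau_\sigma)=\operatorname{Hom}_C(\tau^\lambda,\delta)$. ∎

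For a tempiric $\pi$, let $r(\pi)$ be the length of its infinitesimal character.

**Lemma 5.** *For every $\tau\in\widehat K$,*
$$\operatorname{mult}(p_\tau(1))=\sum_{r(\pi)=h(\tau)}[\pi:\tau]\,\pi .$$

*Proof.* If $r(\pi)\ge h(\tau)$, the coefficient of $\pi$ is as claimed, by (F1), Lemma 4 and (3.5).

Suppose $r(\pi)<h(\tau)$. In this proof, let $\lambda$ be optimal for $\tau$. Put $\mathfrak u=\mathfrak g^+$, $E=\tau^\lambda\otimes\det\mathfrak p^-$, and $\Lambda_{-1}=\sum(-1)^j\Lambda^j$. By (3.3), the coefficient of $\kappa$ in $p_\tau(1)$ is
$$\langle\kappa\otimes\Lambda_{-1}\mathfrak k^-,\ \Lambda_{-1}\mathfrak p^-\otimes\tau^\lambda\rangle_{K_\lambda}=(-1)^{\dim\mathfrak p^+}\langle\kappa\otimes\Lambda_{-1}\mathfrak u^*,\ E\rangle_{K_\lambda}.$$

Let $X$ be the Harish-Chandra module of $\pi$. The Hochschild–Serre spectral sequence for $\mathfrak k^+\subset\mathfrak u$ has first page $H^j(\mathfrak k^+,X\otimes\Lambda^n(\mathfrak p^+)^*)$ and converges to $H^*(\mathfrak u,X)$. By Kostant's theorem, only finitely many $K$-types of $X$ contribute to the $E$-isotypic part of this page. Hence the coefficient of $\pi$ in $\operatorname{mult}(p_\tau(1))$ is
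$$\pm\sum_j(-1)^j\,[H^j(\mathfrak u,X):E].$$

The element $\lambda$ acts on $E$ by $|\lambda|^2-\frac12\operatorname{tr}(\lambda|_{\mathfrak u})$. If $E$ occurred, (F4) would give $|\lambda|^2=\langle\chi',\lambda\rangle\le r(\pi)|\lambda|$. This contradicts $r(\pi)<|\lambda|$. ∎

Return to $(M,\sigma)$ and its parameter $\lambda$. The group $Z_G(\lambda)$ is real reductive, with Cartan decomposition $\mathfrak k_\lambda\oplus\mathfrak p_\lambda$. The centralizer of $\mathfrak a$ in its Lie algebra is the Cartan subalgebra $\mathfrak c\oplus\mathfrak a$. So this group is quasi-split, and $\mathfrak a_0$ is maximal abelian in $\mathfrak p_{\lambda,0}$.

Put $C'=N_{K_\lambda}(\mathfrak a)$ and $W=C'/C$. Let $V=\bigoplus\tau^\lambda$, summed over all $\tau$ for which $\lambda$ is optimal.

**Lemma 6.** *Restriction is an isomorphism*
$$(S(\mathfrak p_\lambda)\otimes\operatorname{End}V)^{K_\lambda}\longrightarrow(S(\mathfrak a)\otimes\operatorname{End}V)^{C'}.$$

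*Proof.* It is injective because $K_\lambda\cdot\mathfrak a_0=\mathfrak p_{\lambda,0}$.

An element $f$ of the target extends to an equivariant regular map $\tilde f$ on the regular semisimple set $(K_\lambda)_{\mathbb C}\times_{C'_{\mathbb C}}\mathfrak a^{\rm reg}$ of $\mathfrak p_\lambda$. Suppose $\tilde f$ has poles. Its polar set is a closed invariant hypersurface lying over the discriminant in $\mathfrak a/W$.

By (F5) the quotient map is flat. So the image of the polar set, which is closed, contains the image of a wall $\ker\alpha$. A closed invariant set contains the closed orbit in each fibre that it meets. Hence the polar set contains $\ker\alpha$.

Choose $a\in\mathfrak a_0$ on this wall and on no other. Let $\mathfrak k_1\oplus\mathfrak p_1$ be its centralizer in $\mathfrak g_\lambda$. The map $(K_\lambda)_{\mathbb C}\times\mathfrak p_1\to\mathfrak p_\lambda$ is smooth at $(1,a)$. So we reach a contradiction if we extend $f$ to a $\mathfrak k_1$-equivariant polynomial on $\mathfrak p_1$.

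The real derived algebra of $\mathfrak k_1\oplus\mathfrak p_1$ is quasi-split of real rank one. It is therefore $\mathfrak{sl}(2,\mathbb C)$, $\mathfrak{su}(2,1)$ or $\mathfrak{sl}(2,\mathbb R)$.

By (3.2) and Lemma 1 for $M$, the algebra $\mathfrak c$ acts on $V$ by the single weight $\lambda+\rho_{\mathfrak m}-2\rho_{K_M}$. So it acts trivially on $\operatorname{End}V$. In the first two cases, $\mathfrak c$ generates $\mathfrak k_1$ as an ideal, so $\mathfrak k_1$ acts trivially too. Then $f\circ s_\alpha=f$, and $f$ extends by Chevalley's theorem.

In the third case, $\mathfrak k_1=\mathfrak c\oplus\mathbb Cz$ is abelian, where $z$ is the compact coroot of the $\mathfrak{sl}(2)$ factor. The nonzero weights of $\mathfrak k_1$ on $\mathfrak p_1$ are $\pm\beta$, with $\beta(z)=2$. For the Levi subgroup $Z_G(a)$, the face $\Phi_\lambda$ is a translate of $[-\beta/2,\beta/2]$. By (3.2) and Lemma 1, the eigenvalues $m$ of $z$ on $\operatorname{End}V$ lie in $[-2,2]$.

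Decompose $f=\sum f_m$ accordingly. The element $\exp(i\pi z/2)\in C'$ represents $s_\alpha$, so $f_m\circ s_\alpha=e^{i\pi m/2}f_m$. Hence only $m=0,\pm2$ occur. Moreover $f_0$ is $s_\alpha$-invariant, and each $f_{\pm2}$ is $\alpha$ times an $s_\alpha$-invariant polynomial. Invariant polynomials extend to $\mathfrak p_1$. The form $\alpha$ extends to a linear form on $\mathfrak p_1$ of either weight $\pm\beta$. So $f$ extends. ∎

Let $\Gamma\subset C'$ be the stabilizer of $\delta$. In degree zero, Lemma 6 says that the $\tau^\lambda$ remain irreducible and pairwise inequivalent on $C'$. Clifford theory now gives three consequences.

**(5.1)** *The $V_\tau$, for $\tau\in\mathcal K_\sigma$, are inequivalent irreducible $\Gamma$-modules, and $\tau^\lambda|_{C'}=\operatorname{Ind}_\Gamma^{C'}V_\tau$.*

**(5.2)** *Non-conjugate pairs $(M,\sigma)$ have disjoint packets.*

Indeed, suppose two packets share $\tau$. Conjugating by $K$, we make the two parameters $\lambda$ equal, by Lemma 1. Conjugating by $K_\lambda$, we make the two spaces $\mathfrak a$ equal. Conjugating by $C'$, we make the two characters $\delta$ equal. The pairs now coincide.

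**(5.3)** *$W_\sigma=\Gamma/C$.*

Indeed, $\Gamma$ fixes $(\lambda,\mathfrak a,\delta)$, hence $\sigma$. Conversely, an element of $N_K(\mathfrak a)$ that fixes $\sigma$ also fixes $\tau_\sigma$, the unique $K_M$-type of $\sigma$ of least height. By Lemma 1 it can be modified by $K_M$ so as to fix $\lambda$. It then fixes $\delta$.

## 6. Proof of Theorem A

By (3.5), the $p_\tau(1)$ form a basis of $R(K)$. Let $\mathbf n=(\mathbf n_{\pi\tau})$ be the matrix of $\operatorname{mult}$ in this basis. By Lemma 5, its entries are nonnegative integers.

Let $\Pi_\sigma$ be the set of constituents of $I_\sigma$. If $\pi\in\Pi_\sigma$ and $\mathbf n_{\pi\tau}\ne0$, then $\tau\in\mathcal K_\sigma$ by Lemma 4. Since $\operatorname{mult}$ is bijective, no row or column of $\mathbf n$ vanishes. By (5.2), the packets therefore partition $\widehat K$, the sets $\Pi_\sigma$ partition the tempiric representations, and $\mathbf n$ is a direct sum of finite invertible blocks $\Pi_\sigma\times\mathcal K_\sigma$. The same holds for every Levi subgroup.

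Put $V_\sigma=\bigoplus_{\tau\in\mathcal K_\sigma}V_\tau$. We claim that the preimage of $W'_\sigma$ in $\Gamma$ acts on $V_\sigma$ by scalars.

Let $s$ be one of the reflections in (F3). For the group $G_s$, the set $\Pi_\sigma$ has one element, so the corresponding block is the $1\times1$ matrix $(1)$. Thus the packet of $\sigma$ for $G_s$ is a single $(K\cap G_s)$-type $\kappa$, and $\dim V_\kappa=1$ by Lemma 4. By (3.2), $V_\sigma$ is a multiple of $V_\kappa$ as a module for $\Gamma\cap G_s$. This group contains the representatives of $s$ in $\Gamma$, which proves the claim.

So $V_\sigma$ is a module over a twisted group algebra $\mathcal R$ of $R=W_\sigma/W'_\sigma$. By (5.1), the $V_\tau$ are inequivalent simple $\mathcal R$-modules. Write $I_\sigma=\bigoplus a_\pi\pi$. Then (F3) and Lemma 4 give
$$\sum_{\tau\in\mathcal K_\sigma}(\dim V_\tau)^2\le|R|=\sum_{\pi\in\Pi_\sigma}a_\pi^2,\qquad \dim V_\tau=\sum_{\pi\in\Pi_\sigma}a_\pi\mathbf n_{\pi\tau}.\tag{6.1}$$

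A nonzero term in the determinant of the block gives a bijection $\tau\mapsto\pi_\tau$ from $\mathcal K_\sigma$ to $\Pi_\sigma$ with $\mathbf n_{\pi_\tau\tau}\ge1$. Hence $\dim V_\tau\ge a_{\pi_\tau}$. By (6.1), all these inequalities are equalities, and the block is a permutation matrix. This proves $\operatorname{mult}(p_\tau(1))=\pi_\tau$. Equality in (6.1) also shows:

**(6.2)** *$V_\sigma$ contains every simple $\mathcal R$-module.*

Finally, applying $\operatorname{mult}^{-1}$ gives $\kappa=\sum_\tau[\pi_\tau:\kappa]\,p_\tau(1)$. By (3.5), $[\pi_\tau:\tau]=1$, and every other $K$-type of $\pi_\tau$ has strictly greater norm and strictly greater height than $\tau$. ∎

## 7. Proof of Theorem B

Fix a packet $\mathcal K_\sigma$. Let $V'$, $\mathcal E$ and $\Delta_\sigma$ be the direct sums over this packet of the $\tau^\lambda$, the $\mathcal E_\tau$ and the $\Delta(\tau)$. By Lemma 6, (5.1) and (5.3),
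$$B:=(S(\mathfrak p_\lambda)\otimes\operatorname{End}V')^{K_\lambda}\cong(S(\mathfrak a)\otimes\operatorname{End}V_\sigma)^{W_\sigma}.$$
Its degree zero part is $B_0=\bigoplus\mathbb Ce_\tau$, where $e_\tau$ is the projection onto $\tau^\lambda$.

Since $\mathfrak k^-$ kills $\mathfrak p_\lambda\subset\mathfrak p/\mathfrak p^-$, the algebra $B$ acts on $\mathcal E$ by $Q$-equivariant $S(\mathfrak p)$-linear maps. Hence it acts on $\Delta_\sigma=H^0(\mathcal E)$.

Let $\tau\in\mathcal K_\sigma$ and $h(\kappa)=h(\tau)$. By Proposition 3, Lemma 6 and (5.1), the space $\operatorname{Hom}_K(\kappa,\Delta(\tau))$ is zero if $\kappa\notin\mathcal K_\sigma$, and is $e_\tau Be_\kappa$ otherwise. Therefore $B=\operatorname{End}(\Delta_\sigma)$ and
$$\Delta_\sigma/B_{>0}\Delta_\sigma=\bigoplus_{\tau\in\mathcal K_\sigma}\bar\Delta(\tau).$$

For $\kappa,\tau\in\mathcal K_\sigma$, let $D_{\kappa\tau}$ be the graded dimension of $e_\tau Be_\kappa$:
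$$D_{\kappa\tau}=\sum_nq^n\dim\operatorname{Hom}_\Gamma(V_\kappa,S^n\mathfrak a\otimes V_\tau).\tag{7.1}$$
Put $D_{\kappa\tau}=0$ if $\kappa$ and $\tau$ lie in different packets.

**Lemma 7.** *For every $\kappa\in\widehat K$, the $B$-module $\operatorname{Hom}_K(\kappa,\Delta_\sigma)$ is finitely generated and projective.*

*Proof.* The ring $S'=S(\mathfrak a)^{W'_\sigma}$ is polynomial, and it is finite over the polynomial ring $Z=S(\mathfrak a)^W$. Form the crossed product $S'\rtimes R$, twisted by the cocycle of $\mathcal R$. By (6.2), $S'\otimes V_\sigma$ is a projective generator for this crossed product. Its endomorphism ring is $(S'\otimes\operatorname{End}V_\sigma)^R=B$.

So left $B$-modules are equivalent to right modules over the crossed product. This Morita equivalence preserves projectivity over $Z$.

A finitely generated graded $S'$-module that is free over $Z$ is maximal Cohen–Macaulay, and hence free over $S'$. A module over the crossed product that is projective over $S'$ is projective, by averaging over $R$. Hence every finitely generated graded $B$-module that is free over $Z$ is projective. By (F5) for $Z_G(\lambda)$, this applies to each $K_\lambda$-multiplicity space of $S(\mathfrak p_\lambda)\otimes V'$.

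As a module for $K_\lambda$ and $B$, we have $\mathcal E=S(\mathfrak p^+)\otimes(S(\mathfrak p_\lambda)\otimes V')$. The eigenspaces of $\lambda$ on $S(\mathfrak p^+)$ are finite-dimensional. So
$$\operatorname{Hom}_{K_\lambda}(\Lambda^\bullet\mathfrak k^-\otimes\kappa,\mathcal E)$$
is a bounded complex of finitely generated projective $B$-modules. By (3.3) and Proposition 3, it is exact in positive degrees. It therefore splits, and its zeroth cohomology $\operatorname{Hom}_K(\kappa,\Delta_\sigma)$ is finitely generated and projective. ∎

By Lemma 7 and the graded Nakayama lemma, $\Delta_\sigma\cong B\otimes_{B_0}\bigoplus\bar\Delta(\kappa)$ as graded modules for $B$ and $K$. Thus
$$\operatorname{ch}\Delta(\tau)=\sum_\kappa D_{\kappa\tau}\operatorname{ch}\bar\Delta(\kappa).$$

Let $\mathbf p$ and $\bar{\mathbf m}$ be the matrices whose $\tau$-th columns are $p_\tau(q)$ and $\operatorname{ch}\bar\Delta(\tau)$. By Proposition 3, the last identity reads
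$$\Omega\,\mathbf p=\bar{\mathbf m}\,D .$$
Both $\mathbf p^T$ and $\bar{\mathbf m}$ are block lower triangular with identity diagonal blocks. So all the products below may be computed in the finite truncations $\{h\le r\}$.

The matrix $\Omega$ is symmetric because $\mathfrak p$ is self-dual. Hence $\mathbf p^T\Omega\mathbf p=\mathbf p^T\bar{\mathbf m}D$ is both symmetric and block lower triangular. Its diagonal blocks are those of $D$, so it equals $D$. Since $D(0)$ is the identity, $D$ is invertible over $\mathbb Z[[q]]$. We conclude that
$$\mathbf p^T\bar{\mathbf m}=1,\qquad\Omega=\bar{\mathbf m}\,D\,\bar{\mathbf m}^T.\tag{7.2}$$

In particular $\bar{\mathbf m}$ has polynomial entries. By Theorem A, the matrix $([\pi_\tau:\kappa])$ is inverse to $\mathbf p(1)^T$. So it equals $\bar{\mathbf m}(1)$.

Now $\operatorname{gr}\pi_\tau$ is a quotient of $P(\tau)$. By §6 it has no $K$-type of height $\le h(\tau)$ in positive degree, so it is a quotient of $\bar\Delta(\tau)$. The two modules have the same finite $K$-multiplicities, so they are isomorphic.

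This proves (1) and gives $\mathbf m=\bar{\mathbf m}$. Parts (2) and (3) follow from (7.2). The uniqueness in (3) is the uniqueness of the block $LDU$ decomposition, which applies because $\Omega(0)$ is the identity. ∎

## 8. Proof of Theorem C

**The graded statement.** Elements of $\operatorname{Hom}(P(\tau),P(\kappa))$ are equivariant polynomial maps $\mathfrak p_0\to\operatorname{Hom}(\tau,\kappa)$. The pointwise adjoint is an antilinear involution that preserves degrees and reverses composition.

Put $Y=P(\kappa)_{\le r}/P(\kappa)_{<r}$. This module is generated by $K$-types of height $r$ and has none of smaller height. Let $h(\tau)=r$. Then $\operatorname{Hom}_K(\tau,Y/\mathfrak pY)$ is the quotient of $\operatorname{Hom}(P(\tau),P(\kappa))$ by the span of the composites
$$P(\tau)\to P(\tau')\to P(\kappa)$$
in which $h(\tau')\le r$ and the first arrow has positive degree. Taking adjoints identifies this quotient antilinearly with $\operatorname{Hom}_K(\kappa,\bar\Delta(\tau))$, whose graded dimension is $\mathbf m_{\kappa\tau}$.

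Hence there is a graded surjection
$$\bigoplus_{h(\tau)=r}\Delta(\tau)^{\oplus\mathbf m_{\kappa\tau}}\to Y.$$
By (7.2) and Proposition 3, $\operatorname{ch}P(\kappa)=\sum_\tau\mathbf m_{\kappa\tau}\operatorname{ch}\Delta(\tau)$. Summing over $r$, we see that all these surjections are isomorphisms.

**Lifting to $U(\mathfrak g)$.** By the graded statement, Proposition 3 and the horseshoe lemma, there is an exact sequence
$$\mathcal G_2\xrightarrow{d_2}\mathcal G_1\xrightarrow{d_1}P(\kappa)_{\le r}\to0,$$
in which the $\mathcal G_i$ are finite sums of shifts of modules $P(\tau)$ with $h(\tau)\le r$. Let $\tilde{\mathcal G}_i$ be the corresponding filtered sums of modules $\tilde P(\tau)$. Lift $d_1$ to a filtered map $\tilde d_1:\tilde{\mathcal G}_1\to\tilde P(\kappa)$.

On isotypic components of height $\le r$, the map $d_1:\mathcal G_1\to P(\kappa)$ is surjective. So on these components $\tilde d_1$ is surjective at each step of the filtration. In particular, its image is $\tilde P(\kappa)_{\le r}$.

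Lift $d_2$ to $\tilde d_2$. The composite $\tilde d_1\tilde d_2$ sends a generating $K$-type of degree $n$ into filtration $n-1$. By the surjectivity just noted, we can correct $\tilde d_2$ by terms of lower order so that $\tilde d_1\tilde d_2=0$.

Suppose $v\in\tilde{\mathcal G}_1$ has order $n$ and $\tilde d_1v$ has order $<n$. Then the symbol of $v$ lies in $\ker d_1=\operatorname{im}d_2$. Subtracting an element of $\operatorname{im}\tilde d_2$ lowers the order of $v$ without changing $\tilde d_1v$. Repeating this, we find that every symbol of an element of $\operatorname{im}\tilde d_1$ lies in $\operatorname{im}d_1$. Thus
$$\operatorname{gr}(\tilde P(\kappa)_{\le r})=P(\kappa)_{\le r}.$$

The set of heights is discrete, so the same holds with $<r$ in place of $\le r$. Hence $\operatorname{gr}\tilde\Delta(\tau)=\Delta(\tau)$, and $\tilde Y=\tilde P(\kappa)_{\le r}/\tilde P(\kappa)_{<r}$ has associated graded module $Y$.

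Lift the generators of $Y$ equivariantly to $\tilde Y$. Since $\tilde Y$ has no $K$-types of height $<r$, we obtain a filtered map
$$\bigoplus_{h(\tau)=r}\tilde\Delta(\tau)^{\oplus\mathbf m_{\kappa\tau}(1)}\to\tilde Y.$$
It is an isomorphism on associated graded modules, hence an isomorphism. ∎

## 9. Application to the Mackey deformation

Let $\mathcal H=\bigoplus_\tau\tilde P(\tau)\otimes\tau^*$ be the Hecke algebra of $(\mathfrak g,K)$. Its Rees algebra $\mathbf H$ over $\mathbb C[t]$ is the Hecke algebra of the deformation of $G$ to its motion group. Let $e_{\le r}$ and $e_{<r}$ be the idempotents of the $K$-types of *norm* $\le r$ and $<r$. Put
$$\mathbf A_r=e_{\le r}\,(\mathbf H/\mathbf He_{<r}\mathbf H)\,e_{\le r}.$$

Gaudillot-Estrada [GE] uses the action on principal series to map $\mathbf A_r$ to a constant family of algebras. He proves that this map induces a homeomorphism of primitive spectra. He notes that it is an isomorphism for $SL(2,\mathbb R)$, and leaves the general case open.

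In this section only, we quote two further results.

* (Vogan [V79, V81].) Every constituent of $I_\sigma$ contains a minimal $K$-type of $I_\sigma$.
* (Delorme [De].) Let $G$ be connected. The minimal $K$-types of $I_\sigma$ have multiplicity one. The polynomials in $\nu$ by which $\mathcal H$ maps one of them to another in $I_{\sigma,\nu}=\operatorname{Ind}(\sigma\otimes e^\nu\otimes1)$ are exactly those that transform by a certain character of $W_\sigma$.

**Corollary D.** *The algebra $\mathbf A_r$ is free over $\mathbb C[t]$. It acts faithfully on the minimal $K$-types of the families $I_{\sigma,\nu/t}$ whose minimal $K$-types have norm $r$. If $G$ is connected, this action gives an isomorphism $\mathbf A_r\cong(\mathbf A_r/t\mathbf A_r)[t]$.*

*Proof.* By the first quoted result and Theorem A, the norm is constant on each packet. By (3.5) and §§6–7, the modules $\Delta(\tau)$ and $\bar\Delta(\tau)$ are then unchanged if height is replaced by norm in their definitions. So §8 applies word for word with the norm in place of the height.

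By that version of Theorem C and the graded Nakayama lemma, $\mathbf He_{<r}\mathbf H$ is the Rees module of $\mathcal He_{<r}\mathcal H$. Hence $\mathbf A_r$ is the Rees algebra of
$$\bigoplus_\sigma\ \bigoplus_{\kappa,\tau\in\mathcal K_\sigma}\kappa\otimes\operatorname{Hom}_K(\kappa,\tilde\Delta(\tau))\otimes\tau^*,$$
where $\sigma$ runs over the packets of norm $r$. In particular it is free over $\mathbb C[t]$.

Let $b\in\operatorname{Hom}_K(\kappa,\tilde\Delta(\tau))$ have order $n$. It gives a map $\operatorname{Hom}_K(\tau,I_{\sigma,\nu})\to\operatorname{Hom}_K(\kappa,I_{\sigma,\nu})$. By Lemma 4, its transpose is a map $\gamma(b)(\nu):V_\kappa\to V_\tau$.

In the compact picture, $x\in\mathfrak p$ acts on $I_{\sigma,\nu}$ by an operator independent of $\nu$, plus multiplication by $k\mapsto\langle\operatorname{Ad}(k)\nu,x\rangle$. So $\gamma(b)$ is a polynomial of degree $\le n$. Evaluation at $k=1$ shows that its part of degree $n$ is the symbol of $b$, viewed in
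$$e_\tau Be_\kappa=(S(\mathfrak a)\otimes\operatorname{Hom}(V_\kappa,V_\tau))^{W_\sigma}.$$
By §7, $\operatorname{gr}\gamma$ is an isomorphism onto this space. Thus $\gamma$ is injective and preserves orders, which proves faithfulness.

If $G$ is connected, Delorme's theorem shows that the image of $\gamma$ is a graded subspace. It therefore equals $e_\tau Be_\kappa$. So $t^nb\mapsto t^n\gamma(b)(\nu/t)$ maps the Rees module isomorphically onto $(e_\tau Be_\kappa)[t]$. Summing over $\sigma$, $\kappa$ and $\tau$ gives the isomorphism. ∎

Connectedness is used only to quote [De].

## References

[AC] A. Afgoustidis, P. Clare, *The Mackey bijection as a stratified equivalence*, arXiv:2602.22798.

[Be] R. Bezrukavnikov, *Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone*, Represent. Theory 7 (2003).

[BHY] J. Bradd, N. Higson, R. Yuncken, *Operator K-theory and tempiric representations*, arXiv:2412.18924.

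[BPT] C. Bu, T. Pădurariu, Y. Toda, *Semiorthogonal decompositions for stacks*, arXiv:2605.25976.

[Br1] A. Broer, *Line bundles on the cotangent bundle of the flag variety*, Invent. Math. 113 (1993).

[Br2] A. Broer, *The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants*, Indag. Math. 6 (1995).

[CEN] J. Chabert, S. Echterhoff, R. Nest, *The Connes–Kasparov conjecture for almost connected groups and for linear p-adic groups*, Publ. Math. IHÉS 97 (2003).

[CHR] P. Clare, N. Higson, A. Román, *A Mackey embedding for reduced C\*-algebras of real reductive groups*, arXiv:2508.02504.

[CO] W. Casselman, M. S. Osborne, *The n-cohomology of representations with an infinitesimal character*, Compositio Math. 31 (1975).

[De] P. Delorme, *Homomorphismes de Harish-Chandra liés aux K-types minimaux des séries principales généralisées des groupes de Lie réductifs connexes*, Ann. Sci. ENS 17 (1984).

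[DV] D. Davis, K. Vilonen, *Hodge filtrations on tempered Hodge modules*, arXiv:2206.09091.

[GE] Y. Gaudillot-Estrada, *On the algebraic Mackey deformation*, arXiv:2611.16002.

[Gu] R. K. Gupta, *Characters and the q-analog of weight multiplicity*, J. London Math. Soc. 36 (1987).

[Ka] S. Kato, *A homological study of Green polynomials*, Ann. Sci. ENS 48 (2015).

[Kn] A. Knapp, *Representation Theory of Semisimple Groups*, Princeton, 1986.

[KR] B. Kostant, S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971).

[KS] A. Knapp, E. Stein, *Intertwining operators for semisimple groups II*, Invent. Math. 60 (1980).

[La] V. Lafforgue, *K-théorie bivariante pour les algèbres de Banach et conjecture de Baum–Connes*, Invent. Math. 149 (2002).

[Od] H. Oda, *Generalization of Harish-Chandra's basic theorem for Riemannian symmetric spaces of non-compact type*, Adv. Math. 208 (2007).

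[SV] S. Salamanca-Riba, D. Vogan, *On the classification of unitary representations of reductive Lie groups*, Ann. of Math. 148 (1998).

[ŠV] Š. Špenko, M. Van den Bergh, *Semi-orthogonal decompositions of GIT quotient stacks*, arXiv:1603.02858.

[V79] D. Vogan, *The algebraic structure of the representations of semisimple Lie groups I*, Ann. of Math. 109 (1979).

[V81] D. Vogan, *Representations of Real Reductive Lie Groups*, Birkhäuser, 1981.

[V07] D. Vogan, *Branching to a maximal compact subgroup*, in *Harmonic Analysis, Group Representations, Automorphic Forms and Invariant Theory*, World Scientific, 2007.

[We] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge, 2003.
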